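\documentclass[a4paper,10pt]{amsart}

\usepackage{microtype}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{The existence of ghost measures via monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coons, Evans and Ma\~nibo proved that the sequences in a kernel basis of a primitive regular sequence, normalised between consecutive powers of the base, converge to one and the same probability measure. We give a half-page proof that uses neither Fourier analysis nor eigenvalues. The largest of the approximating distribution functions decreases, and its decrements control its distance from all the others. The identity behind this also gives a direct proof of their second theorem, on continuous limit measures.
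\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geqslant 2$. The \emph{$k$-kernel} of a real sequence $f$ consists of the subsequences $(f(k^\ell m+t))_{m\geqslant 0}$ with $\ell\geqslant 0$ and $0\leqslant t<k^\ell$. Following Allouche and Shallit \cite{AS}, one says that $f$ is \emph{$k$-regular} when these subsequences span a finite-dimensional space $\mathcal{V}_k(f)$. This class contains the automatic sequences, but also many unbounded ones. For one of the latter, Stern's diatomic sequence, Baake and Coons \cite{BC} showed that the values between consecutive powers of two have a limiting shape, described by a probability measure. Coons, Evans and Ma\~nibo \cite{CEM} then proved two general existence theorems for such limits, which Evans \cite{E} named \emph{ghost measures}. In this paper, we derive both theorems from one elementary identity.

To state them, let $f$ be a non-zero $k$-regular sequence and choose a basis $f=f_1,f_2,\ldots,f_d$ of $\mathcal{V}_k(f)$ from its kernel. With ${\bf f}:=(f_1,\ldots,f_d)^T$, there are \emph{digit matrices} ${\bf B}_0,\ldots,{\bf B}_{k-1}$ such that
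\begin{equation}\label{eq:digit}
{\bf f}(km+a)={\bf B}_a\,{\bf f}(m)\qquad(m\geqslant 0,\ 0\leqslant a<k).
\end{equation}
Their sum ${\bf B}=(b_{ij})$ therefore satisfies
\begin{equation}\label{eq:sum}
{\bf B}\,{\bf f}(m)=\sum_{a=0}^{k-1}{\bf f}(km+a).
\end{equation}
We work over $\mathbb{R}$. This includes the case of integer sequences over $\mathbb{Q}$, since rational sequences that are independent over $\mathbb{Q}$ remain so over $\mathbb{R}$.

\begin{definition}[{\cite[Def.~1]{CEM}}]
The sequence $f$ is \emph{primitive} if it is non-negative and not eventually zero, its digit matrices have non-negative entries, and all entries of ${\bf B}$ are positive.
\end{definition}

The $n$th \emph{fundamental region} is $R_n:=\{k^n,\ldots,k^{n+1}-1\}$. We spread it evenly over $[0,1)$ by placing $m\in R_n$ at the point
$$x_m:=(m-k^n)\,h_n,\qquad\text{where}\quad h_n:=\frac{1}{k^n(k-1)}.$$
Now put
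$$\varSigma_i(n):=\sum_{m\in R_n}f_i(m)\qquad\text{and}\qquad
\mu_{n,i}:=\frac{1}{\varSigma_i(n)}\sum_{m\in R_n}f_i(m)\,\delta_{x_m},$$
the latter whenever $\varSigma_i(n)\neq 0$. For non-negative $f$, the $\mu_{n,i}$ are probability measures on $[0,1)$, which we identify with the torus $\mathbb{T}=\mathbb{R}/\mathbb{Z}$. The main theorem is the following.

\begin{theorem}[{\cite[Thm.~1]{CEM}}]\label{thm:one}
If $f$ is a primitive $k$-regular sequence, there is a probability measure $\mu_f$ on $\mathbb{T}$ such that $\mu_{n,i}\to\mu_f$ weakly for every $i\in\{1,\ldots,d\}$.
\end{theorem}

The second theorem concerns $f$ alone and has spectral hypotheses. Write $\rho$ for the spectral radius of ${\bf B}$ and
$$\rho^*:=\limsup_{n\to\infty}\ \max_{a_1,\ldots,a_n}\|{\bf B}_{a_1}\cdots{\bf B}_{a_n}\|^{1/n}$$
for the joint spectral radius of the digit matrices. We call $\rho$ the \emph{unique dominant eigenvalue} if it is an eigenvalue of ${\bf B}$, of any multiplicity, and every other eigenvalue has smaller modulus.

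\begin{theorem}[{\cite[Thm.~2]{CEM}}]\label{thm:two}
Suppose that $f$ is non-negative, that $\rho$ is the unique dominant eigenvalue of ${\bf B}$, and that $\rho^*<\rho$. Then $\mu_{n,1}$ converges weakly to a continuous probability measure $\mu_f$ on $\mathbb{T}$. Its distribution function is H\"older continuous with every exponent $\alpha\in(0,\log_k(\rho/\rho^*))$.
\end{theorem}

In \cite{CEM}, Theorem~\ref{thm:one} is deduced from the Perron--Frobenius theorem, the compact convergence of an infinite product of Fourier matrices, and L\'evy's continuity theorem. Theorem~\ref{thm:two} is deduced from the asymptotic expansion of Dumas \cite{D}, which rests on dilation equations.

The simplest earlier approach known to us is that of Coons, Evans, Gohlke and Ma\~nibo \cite[Sec.~3]{CEGM}, who treat a wider class of sequences. They express the masses of $k$-adic intervals through powers of ${\bf B}$, find the limits of the normalised powers, check that the normalising factor does not degenerate, and apply a criterion for weak convergence. To recover Theorem~\ref{thm:one} in this way, one still needs the Perron--Frobenius theorem, which makes the normalised powers converge to a matrix of rank one.

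Our proof of Theorem~\ref{thm:one} needs no eigenvalues, no limit of matrix powers and no approximation by $k$-adic intervals. It rests on the observation that $x_{km+a}\geqslant x_m$: from one fundamental region to the next, mass moves only to the right. Hence each new distribution function lies below an average of the old ones, and the theorem reduces to the convergence of a bounded monotone sequence.

The averaging weights are the entries of the Markov matrices in \cite[Sec.~2]{CEM}. Following a maximum under repeated averaging is a classical device that goes back to Markov; see Seneta \cite{S}. Its one-sided form is known in the study of consensus; see Proskurnikov, Calafiore and Cao \cite{PCC}. Our contribution is to notice that the distribution functions obey such a one-sided inequality at every point.

We prove Theorem~\ref{thm:one} in Section~\ref{sec:V} and Theorem~\ref{thm:two} in Section~\ref{sec:f}. Section~\ref{sec:hyp} examines the hypotheses, and Section~\ref{sec:end} contains some closing remarks.

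\section{The common measure associated with $\mathcal{V}_k(f)$}\label{sec:V}

We use one textbook fact \cite[Thms.~12.4 and 25.8]{Bil}. Let $F\colon\mathbb{R}\to[0,1]$ be non-decreasing and right-continuous, with $F=0$ on $(-\infty,0)$ and $F=1$ on $[1,\infty)$. Then $F$ is the distribution function of a probability measure $\nu$ on $[0,1]$, and probability measures whose distribution functions tend pointwise to $F$ converge weakly to $\nu$. Taking periodic test functions, they also converge weakly on $\mathbb{T}$, to the image of $\nu$ modulo $1$.

For $x\in\mathbb{R}$, set
$${\bf S}_n(x):=\sum_{m\in R_n,\ x_m\leqslant x}{\bf f}(m).$$
Thus ${\bf\Sigma}(n):={\bf S}_n(1)$ has entries $\varSigma_i(n)$, and the distribution function of $\mu_{n,i}$ is $F_{n,i}(x):=e_i^T{\bf S}_n(x)/\varSigma_i(n)$, where $e_i$ is the $i$th standard basis vector.

\begin{lemma}\label{lem:key}
For $n\geqslant 0$ and $x\in\mathbb{R}$,
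\begin{equation}\label{eq:key}
{\bf B}\,{\bf S}_n(x)-{\bf S}_{n+1}(x)=\sum_{\substack{m\in R_n,\ 0\leqslant a<k\\ x_m\leqslant x<x_{km+a}}}{\bf f}(km+a).
\end{equation}
In particular, ${\bf\Sigma}(n+1)={\bf B}\,{\bf\Sigma}(n)$.
\end{lemma}

\begin{proof}
Each element of $R_{n+1}$ is uniquely of the form $km+a$ with $m\in R_n$ and $0\leqslant a<k$, and $x_{km+a}=x_m+ah_{n+1}\geqslant x_m$. By \eqref{eq:sum}, ${\bf B}\,{\bf S}_n(x)$ is the sum of ${\bf f}(km+a)$ over the pairs $(m,a)$ with $x_m\leqslant x$. The vector ${\bf S}_{n+1}(x)$ is the sum over the subset of pairs with $x_{km+a}\leqslant x$. For $x=1$, the two sets coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The $f_i$ are non-negative, being subsequences of $f$. No ${\bf\Sigma}(n)$ is the zero vector, for then all later ones would be, and $f$ would be eventually zero.

Let $K$ be the ratio of the largest entry of ${\bf B}$ to the smallest, and let $n\geqslant 1$. The entries of ${\bf\Sigma}(n)={\bf B}\,{\bf\Sigma}(n-1)$ are positive and within a factor $K$ of one another. So, for each $i$, the weights
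$$p_{ij}(n):=\frac{b_{ij}\,\varSigma_j(n)}{\varSigma_i(n+1)}\qquad(1\leqslant j\leqslant d)$$
are within a factor $K^2$ of one another. They sum to $1$, so each is at least $1/(dK^2)$.

Fix $x\in\mathbb{R}$. The right-hand side of \eqref{eq:key} is non-negative. Dividing the $i$th entry of that identity by $\varSigma_i(n+1)$ gives
\begin{equation}\label{eq:average}
F_{n+1,i}(x)\leqslant\sum_{j=1}^d p_{ij}(n)\,F_{n,j}(x).
\end{equation}
Put $M_n(x):=\max_j F_{n,j}(x)$ and choose $i$ with $F_{n+1,i}(x)=M_{n+1}(x)$. Then
\begin{equation}\label{eq:drop}
\begin{split}
M_n(x)-M_{n+1}(x)&\geqslant\sum_{j=1}^d p_{ij}(n)\big(M_n(x)-F_{n,j}(x)\big)\\
&\geqslant\frac{1}{dK^2}\sum_{j=1}^d\big(M_n(x)-F_{n,j}(x)\big),
\end{split}
\end{equation}
and every summand is non-negative. Hence $M_n(x)$ decreases to a limit $F(x)\in[0,1]$. The left-hand side of \eqref{eq:drop} then tends to zero, so $F_{n,j}(x)\to F(x)$ for every $j$.

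As a limit of the $F_{n,j}$, the function $F$ is non-decreasing, vanishes on $(-\infty,0)$ and equals $1$ on $[1,\infty)$. It is right-continuous because $F(x+)\leqslant M_n(x+)=M_n(x)$ for every $n$. The fact recalled above completes the proof.
\end{proof}

\section{The continuous measure associated with $f$}\label{sec:f}

So far, we have used the sign of the right-hand side of \eqref{eq:key}. For Theorem~\ref{thm:two}, we use its size. Unrolling such a recursion is the usual starting point for the asymptotics of summatory functions; compare Dumas \cite{D} and Heuberger and Krenn \cite{HK}. We need only the leading term, which can be read off directly.

Throughout this section, $\rho$ is the unique dominant eigenvalue of ${\bf B}$ and $\rho^*<\rho$. By \eqref{eq:digit}, the vector ${\bf f}(0)$ is fixed by ${\bf B}_0$, and it is non-zero because $f$ is. Thus $\rho>\rho^*\geqslant 1$.

The Jordan normal form gives ${\bf B}^n=\rho^n{\bf Q}(n)+o(\rho^n)$ for a non-zero matrix polynomial ${\bf Q}$. Let $s$ be its degree and ${\bf P}$ its leading coefficient, and set $c_n:=(n+1)^s\rho^n$. Then
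\begin{equation}\label{eq:P}
{\bf B}^n/c_n\longrightarrow{\bf P}\neq{\bf 0}\qquad\text{and}\qquad{\bf P}{\bf B}=\lim_{n\to\infty}{\bf B}^{n+1}/c_n=\rho\,{\bf P}.
\end{equation}

\begin{proposition}\label{prop:G}
The functions ${\bf S}_n/c_n$ converge uniformly on $\mathbb{R}$ to a function ${\bf G}$, which is H\"older continuous with every exponent $\alpha\in(0,\log_k(\rho/\rho^*))$.
\end{proposition}

\begin{proof}
Put $r:=\rho k^{-\alpha}$, so that $\rho^*<r<\rho$. For $m\in R_n$, the vector ${\bf f}(m)$ is a product of $n+1$ digit matrices applied to ${\bf f}(0)$, and so ${\bf f}(m)=O(r^n)$. Here and below, the implied constants depend only on ${\bf f}$ and $\alpha$.

Let ${\bf D}_0:={\bf S}_0$ and ${\bf D}_j:={\bf S}_j-{\bf B}\,{\bf S}_{j-1}$ for $j\geqslant 1$. At most one $m$ contributes to \eqref{eq:key}, since it must satisfy $x_m\leqslant x<x_m+h_n$. Hence ${\bf D}_j(x)=O(r^j)$. By \eqref{eq:P}, the matrix ${\bf B}^{n-j}/c_n$ is $O(\rho^{-j})$ for $0\leqslant j\leqslant n$, and it tends to $\rho^{-j}{\bf P}$ for fixed $j$. Since $\sum_j(r/\rho)^j$ converges, dominated convergence gives, uniformly in $x$,
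$$\frac{{\bf S}_n(x)}{c_n}=\sum_{j=0}^n\frac{{\bf B}^{n-j}}{c_n}\,{\bf D}_j(x)\ \longrightarrow\ \sum_{j=0}^\infty\rho^{-j}\,{\bf P}\,{\bf D}_j(x)=:{\bf G}(x).$$

As ${\bf P}{\bf B}=\rho\,{\bf P}$, the partial sums of the last series telescope, and so
$${\bf G}(x)=\rho^{-n}\,{\bf P}\,{\bf S}_n(x)+O\big((r/\rho)^n\big).$$
If $h_{n+1}<y-x\leqslant h_n$, then $(x,y]$ contains at most one point $x_m$ with $m\in R_n$. Thus ${\bf S}_n(y)-{\bf S}_n(x)=O(r^n)$ and
$${\bf G}(y)-{\bf G}(x)=O\big((r/\rho)^n\big)=O(k^{-n\alpha})=O\big((y-x)^\alpha\big).$$
For $y-x>h_0$, the same estimate holds because ${\bf G}$ is bounded.
\end{proof}

It remains to see that we may divide by
$$\gamma:=e_1^T{\bf G}(1)=\lim_{n\to\infty}\varSigma_1(n)/c_n.$$
A non-vanishing condition is assumed in \cite[Sec.~3]{CEM}. The idea of deriving it from non-negativity and minimality is due to \cite[Lem.~9]{CEGM}; we include a short proof.

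\begin{lemma}\label{lem:gamma}
If $f$ is non-negative, then $\gamma>0$.
\end{lemma}

\begin{proof}
Otherwise $\varSigma_1(n)=o(c_n)$. Since $\rho>1$ and $c_j\leqslant\rho^{j-n}c_n$ for $j\leqslant n$, we obtain
$$\sum_{0\leqslant u<k^n}f(u)=f(0)+\sum_{j<n}\varSigma_1(j)=o(c_n).$$
Fix $m\geqslant 0$ and $i$, and write $f_i(u)=f(k^\ell u+t)$ with $0\leqslant t<k^\ell$. Iterating \eqref{eq:sum} gives
$$e_i^T{\bf B}^n\,{\bf f}(m)=\sum_{k^nm\leqslant u<k^n(m+1)}f(k^\ell u+t).$$
This is a sum of values of $f$ at distinct integers below $k^{n+\ell+m}$, so it is $o(c_{n+\ell+m})=o(c_n)$. Therefore ${\bf P}\,{\bf f}(m)={\bf 0}$ for all $m\geqslant 0$. The $f_i$ are linearly independent, so ${\bf P}={\bf 0}$, contrary to \eqref{eq:P}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By Lemma~\ref{lem:gamma}, the probability measure $\mu_{n,1}$ is defined for all large $n$. By Proposition~\ref{prop:G}, its distribution function converges to $F:=e_1^T{\bf G}/\gamma$, which is H\"older continuous on all of $\mathbb{R}$ with the stated exponents. As before, $F$ is non-decreasing, vanishes on $(-\infty,0)$ and equals $1$ on $[1,\infty)$. The fact recalled in Section~\ref{sec:V} gives the weak limit, which has no atoms because $F$ is continuous.
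\end{proof}

\section{Some comments on the hypotheses}\label{sec:hyp}

The proof of Theorem~\ref{thm:one} never refers to the individual digit matrices or to the independence of the $f_i$, and it allows the matrix to change from one region to the next. It applies, word for word, to any sequence of non-negative vectors $({\bf f}(m))_{m\geqslant 1}$, not eventually zero, such that
$$\sum_{a=0}^{k-1}{\bf f}(km+a)={\bf C}_n\,{\bf f}(m)\qquad(m\in R_n),$$
where each ${\bf C}_n$ is a positive matrix whose entries lie within a fixed factor $K$ of one another. Such a sequence need not be regular.

One may also weaken the positivity of ${\bf B}$, without changing the base. Suppose that ${\bf B}$ is non-negative and ${\bf B}^q$ is positive. For $n\geqslant q$, all $\varSigma_i(n)$ are positive, and \eqref{eq:average} still shows that $M_n(x)$ is non-increasing. Lemma~\ref{lem:key} gives ${\bf S}_{n+q}(x)\leqslant{\bf B}^q\,{\bf S}_n(x)$ entrywise, with equality at $x=1$. So \eqref{eq:drop} holds with $M_{n+q}$ in place of $M_{n+1}$ and with $K$ computed from ${\bf B}^q$, and the conclusion follows as before.

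Turning to Theorem~\ref{thm:two}, Proposition~\ref{prop:G} makes no assumption on signs. For a signed sequence with $\gamma\neq 0$, the functions $F_{n,1}$ therefore still converge uniformly to a H\"older continuous function; compare \cite[Thm.~5]{CEM}. When $\rho$ is a multiple eigenvalue, however, it is not enough that $\varSigma_1(n)$ grows like $\rho^n$.

For an example, take $k=2$. Put $\varepsilon(0)=\varepsilon(1)=0$, and for $m\geqslant 2$ let $\varepsilon(m)$ be $1$ if $x_m<1/2$ and $-1$ otherwise. Set $f(0)=1$ and $f(m)=1+n\,\varepsilon(m)$ for $m\in R_n$. If $\chi_j$ denotes the indicator sequence of $\{j\}$, then $(f,\varepsilon,\chi_1,\chi_0)^T$ satisfies \eqref{eq:digit} with
$${\bf B}_a=\begin{pmatrix}1&1&(-1)^a&0\\ 0&1&(-1)^a&0\\ 0&0&0&a\\ 0&0&0&1-a\end{pmatrix}\qquad(a=0,1).$$
These four sequences form a basis of $\mathcal{V}_2(f)$, and passing to a kernel basis only conjugates the matrices. As the matrices are triangular, $\rho=2$ is the unique dominant eigenvalue and $\rho^*=1$. For $n\geqslant 1$ we have $\varSigma_1(n)=2^n$, yet $\mu_{n,1}([0,1/2))=(n+1)/2$ is unbounded. In particular, Lemma~\ref{lem:gamma} fails without non-negativity.

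\section{Concluding remarks}\label{sec:end}

For a primitive sequence, our proof identifies the limiting distribution function at every point as
$$F(x)=\inf_{n\geqslant 1}\ \max_{1\leqslant i\leqslant d}F_{n,i}(x).$$
Each fundamental region thus supplies an upper bound for $F$ with no error term.

The earlier methods give information that ours does not. The approach of \cite{CEM} produces a product formula for the Fourier coefficients of $\mu_f$, and that of \cite{CEGM} describes the accumulation points of the approximants when several eigenvalues have maximal modulus.

\end{document}
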